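\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[Finite Jacobi matrices and the Killip--Simon theorem]
{A sum rule for finite Jacobi matrices\\ and a short proof of the Killip--Simon theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of the Killip--Simon description of the spectral
measures of Hilbert--Schmidt perturbations of the free Jacobi matrix. Integrating the
logarithm of the $n$th orthonormal polynomial against the semicircle law gives a sum rule
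for $n\times n$ matrices, and two elementary estimates show that this integral equals the
quasi-Szeg\H{o} entropy up to a bounded error. As supplements, we recover the exact $P_2$
sum rule and Nevai's conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Our subject is the relation between the entries of a Jacobi matrix
\[
J=\begin{pmatrix}
b_1&a_1&0&\cdots\\ a_1&b_2&a_2&\cdots\\ 0&a_2&b_3&\cdots\\ \vdots&\vdots&\vdots&\ddots
\end{pmatrix}
\]
and its spectral measure. Here $a_n>0$ and $b_n\in\bbR$ are bounded sequences, and $J$ acts
on $\ell^2(\{1,2,\dots\})$, whose standard basis is $\delta_1,\delta_2,\dots$. The spectral
measure $\mu$ is defined by $\langle\delta_1,\varphi(J)\delta_1\rangle=\int\varphi\,d\mu$.
We write $d\mu=f(x)\,dx+d\mu_{\rm sing}$ for its Lebesgue decomposition.

Starting from $P_{-1}=0$ and $P_0=1$, the recurrence
\begin{equation}\label{rec}
xP_n(x)=a_{n+1}P_{n+1}(x)+b_{n+1}P_n(x)+a_nP_{n-1}(x)
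\end{equation}
produces polynomials with $P_n(J)\delta_1=\delta_{n+1}$. Consequently the $P_n$ are
orthonormal in $L^2(d\mu)$, the support of $\mu$ is $\sigma(J)$, and the eigenvalues of $J$
are simple. The free matrix $J_0$ has $a_n\equiv1$ and $b_n\equiv0$. Its spectral measure is
the semicircle law
\[
d\mu_0=f_0(x)\,dx,\qquad f_0(x)=\frac1{2\pi}\sqrt{4-x^2},\quad -2\le x\le2 .
\]

We will give a new proof of the following result of Killip and Simon \cite{KS}.

\begin{mainthm}\label{T1}
The operator $J-J_0$ is Hilbert--Schmidt, that is,
\begin{equation}\label{HS}
2\sum_n(a_n-1)^2+\sum_nb_n^2<\infty,
\end{equation}
exactly when $\mu$ meets all of the following conditions.
\begin{itemize}
\item[(0)] {\rm(Blumenthal--Weyl)} The support of $\mu$ consists of $[-2,2]$ together with
points $E_1^+>E_2^+>\dots>2$ and $E_1^-<E_2^-<\dots<-2$. Each of these two lists is empty,
finite, or convergent to the adjacent endpoint of $[-2,2]$.
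\item[(1)] {\rm(Quasi-Szeg\H{o})}
$\displaystyle\int_{-2}^2\log[f(x)]\sqrt{4-x^2}\,dx>-\infty$.
\item[(2)] {\rm(Lieb--Thirring)} $\displaystyle\sum_{j,\pm}(|E_j^\pm|-2)^{3/2}<\infty$.
\item[(3)] {\rm(Normalization)} $\mu(\bbR)=1$.
\end{itemize}
\end{mainthm}

\noindent{\it Remarks.} 1. Condition (0) is the statement $\sigma_{\rm ess}(J)=[-2,2]$.

2. Condition (3) is automatic for a spectral measure. It is listed because every probability
measure with compact, infinite support is the spectral measure of a unique $J$, so the
theorem characterizes a class of measures.

\medskip
The proof in \cite{KS} builds on work of Case \cite{Case} and of Deift and Killip \cite{DK}.
It rests on an identity called the $P_2$ sum rule. One inequality in this identity comes
from finite rank perturbations and semicontinuity of the entropy. The other, which is
harder, comes from removing one row and column of $J$ at a time and controlling the boundary
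values of the $m$-function. This step-by-step method was streamlined by Simon and Zlato\v{s}
\cite{SZ} and by Simon \cite{S1}, who used a factorization theorem for meromorphic Herglotz
functions; see \cite[Chapter~3]{S3}. Missaoui \cite{Mi} has recently replaced the
factorization by a computation on ellipses. Nazarov, Peherstorfer, Volberg, and Yuditskii
\cite{NPVY} instead derive the harder inequality from the Denisov--Rakhmanov theorem and
Szeg\H{o} asymptotics for measures with mass points. A quite different proof, through large
deviations for random matrices, is due to Gamboa, Nagel, and Rouault \cite{GNR}; see also
\cite{BSZ}.

On the unit circle, the counterpart of the harder inequality is easy. As Simon points out
in \cite{S2}, Szeg\H{o} \cite{Sz} obtained it by applying Jensen's inequality to the square
of an orthogonal polynomial. (For a version on general compact sets, see Alpan \cite{Al}.)
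Our starting point is that the same argument works for Theorem~\ref{T1}. The zeros of $P_n$
outside $[-2,2]$ are no obstacle: they contribute precisely the eigenvalue term of the sum
rule.

To explain this, we need the functions that appear in \cite{KS}. Let $G(a)=a^2-1-2\log a$,
let $F=0$ on $[-2,2]$, and let
\begin{equation}\label{FQ}
F(y)=\frac12\int_2^{|y|}\sqrt{t^2-4}\,dt\quad(|y|>2),\qquad
Q=\frac12\int\log\frac{f_0}{f}\,d\mu_0 .
\end{equation}
Since $\log(f/f_0)\le f/f_0$ and $\int(f/f_0)\,d\mu_0\le1$, the entropy $Q$ is well defined
in $(-\infty,\infty]$. It is finite if and only if (1) holds. Let $J_{n;F}$ be the upper
left $n\times n$ corner of $J$, and put
\[
D_n=\frac14\sum_{k=1}^nb_k^2+\frac12\sum_{k=1}^{n-1}G(a_k),\qquad
I_n=\int\log|a_nP_n|\,d\mu_0 .
\]
As $G\ge0$, the $D_n$ increase to a limit $D\in[0,\infty]$. When (0) holds, we also put
$T=\sum_{j,\pm}F(E_j^\pm)$. The next two theorems hold for every bounded $J$.

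\begin{mainthm}[Finite sum rule]\label{T2}
For all $n\ge1$,
\begin{equation}\label{finite}
I_n+\Tr F(J_{n;F})+\tfrac12=D_n .
\end{equation}
\end{mainthm}

\begin{mainthm}\label{T3}
We have $I_n\le Q+\log a_n$ for all $n\ge1$, and
\begin{equation}\label{lower}
0\le Q\le\liminf_{n\to\infty}I_n+\frac4\pi .
\end{equation}
\end{mainthm}

Under (0), the trace in \eqref{finite} increases to $T$. So $D$ is finite exactly when
$Q+T$ is, and this is Theorem~\ref{T1}. The argument has three ingredients:
\begin{itemize}
\item[(a)] The logarithmic potential of $\mu_0$. That $F$ arises from this potential is
familiar from the random matrix proof \cite{GNR,BSZ}.
\item[(b)] A variational principle for $Q$. This is a form of the Gibbs principle used by
Verblunsky \cite{Ve} and in \cite[\S5]{KS}.
\item[(c)] Boole's lemma \cite{Bo} on the level sets of a sum of simple fractions.
\end{itemize}
All three are old, and we prove each of them. What we believe to be new is the use of $I_n$
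as the link between the entries and the measure, through Theorems~\ref{T2} and~\ref{T3}.
Two relatives should be mentioned: expansions of $\log P_n$ in traces of powers of $J_{n;F}$
appear in \cite[\S5]{NPVY}, and lower bounds for $L^p$ means of $P_n$ in the spirit of
\eqref{lower} appear in \cite{MNT}, for measures with $f>0$ a.e.\ on a supporting interval.

Beyond basic measure theory and the Weierstrass theorem, the proof of Theorem~\ref{T1}
quotes only the min-max principle and Weyl's theorem that compact perturbations preserve the
essential spectrum \cite{RS}. It involves no $m$-function, Jost function, boundary value of
an analytic function, or step-by-step sum rule, and it never approximates $\mu$ by other
measures.

Although Theorem~\ref{T1} does not require them, two further results of \cite{KS} follow
with little additional work.

\begin{mainthm}[The $P_2$ sum rule]\label{T4}
If {\rm(0)} holds, then $Q+T=D$ in $[0,\infty]$.
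\end{mainthm}

\begin{mainthm}\label{T5}
Suppose that {\rm(0)} holds, $\sum_{j,\pm}(|E_j^\pm|-2)^{1/2}<\infty$, and
$\limsup_na_1\cdots a_n>0$. Then $\mu$ obeys the Szeg\H{o} condition
\begin{equation}\label{szego}
\int_{-2}^2\log[f(x)]\,(4-x^2)^{-1/2}\,dx>-\infty .
\end{equation}
In particular {\rm(Nevai's conjecture)}, \eqref{szego} holds if
$\sum_n(|a_n-1|+|b_n|)<\infty$.
\end{mainthm}

Sections~\ref{S2} and~\ref{S3} prove Theorems~\ref{T2} and~\ref{T3}, and Section~\ref{S4}
completes the proof of Theorem~\ref{T1}. The supplements, Theorems~\ref{T4} and~\ref{T5},
occupy Sections~\ref{S5} and~\ref{S6}.

\section{The sum rule for finite matrices}\label{S2}

In this section we compute $I_n$ by factoring $P_n$ and integrating one factor at a time.

\begin{lemma}\label{Lpot}
For every real $y$,
\begin{equation}\label{pot}
\int\log|x-y|\,d\mu_0(x)=\tfrac14y^2-\tfrac12-F(y).
\end{equation}
\end{lemma}

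\begin{proof}
Write $x=2\cos\theta$ with $0<\theta<\pi$, so that
$d\mu_0=\pi^{-1}(1-\cos2\theta)\,d\theta$. Write $y=\beta+\beta^{-1}$ with $|\beta|\ge1$.
From $y-x=\beta(1-e^{i\theta}/\beta)(1-e^{-i\theta}/\beta)$ we get the expansion
\begin{equation}\label{fourier}
\log|x-y|=\log|\beta|-\sum_{k=1}^\infty\frac2k\Real(\beta^{-k})\cos k\theta,
\end{equation}
which converges in $L^2(d\theta)$. The integral in \eqref{pot} is therefore
$\log|\beta|+\frac12\Real(\beta^{-2})$. If $|y|\le2$, then $|\beta|=1$ and this equals
$\frac14y^2-\frac12$. If $|y|=2\cosh s$ with $s>0$, then $\beta=\pm e^s$ and it equals
\[
s+\tfrac12e^{-2s}=\tfrac14y^2-\tfrac12-\bigl(\tfrac12\sinh2s-s\bigr).
\]
The substitution $t=2\cosh\sigma$ in \eqref{FQ} shows that the last bracket is $F(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $x_1,\dots,x_n$ be the eigenvalues of $J_{n;F}$. Expanding along the last row shows that
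$\det(x-J_{n;F})$ obeys the same recurrence as $a_1\cdots a_nP_n(x)$, with the same initial
values. Hence
\begin{equation}\label{det}
a_nP_n(x)=\frac{\det(x-J_{n;F})}{a_1\cdots a_{n-1}}
=\frac{(x-x_1)\cdots(x-x_n)}{a_1\cdots a_{n-1}} .
\end{equation}
By Lemma~\ref{Lpot},
\[
I_n=\tfrac14\Tr(J_{n;F}^2)-\tfrac n2-\Tr F(J_{n;F})-\sum_{k=1}^{n-1}\log a_k .
\]
Now insert $\Tr(J_{n;F}^2)=\sum_{k\le n}b_k^2+2\sum_{k<n}a_k^2$.
\end{proof}

\section{Entropy and the size of orthogonal polynomials}\label{S3}

Here we prove Theorem~\ref{T3}. We first express $Q$ as a supremum over polynomials, and
then show that no polynomial of lower degree does much better than $a_nP_n$. All polynomials
are real, and $\|q\|$ is the norm in $L^2(d\mu)$.

\begin{lemma}\label{Lvar}
$Q=\sup\bigl\{\int\log|q|\,d\mu_0 : q\text{ a polynomial},\ \|q\|=1\bigr\}$.
\end{lemma}

\begin{proof}
Let $\|q\|=1$. If $Q<\infty$, then $\log t\le t-1$ gives
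\begin{equation}\label{jensen}
2\int\log|q|\,d\mu_0-2Q=\int\log\frac{q^2f}{f_0}\,d\mu_0\le\int_{-2}^2q^2f\,dx-1\le0 .
\end{equation}
So the supremum is at most $Q$.

For the converse, choose a Borel set $B\subset(-2,2)$ of full Lebesgue measure with
$\mu_{\rm sing}(B)=0$, and fix $0<\veps<1$. On $B$, let $h$ be $(f_0/f)^{1/2}$ truncated so
as to lie in $[\veps,1/\veps]$. Off $B$, let $h=\veps$. Then
\[
\|h\|^2\le1+\veps^2,\qquad
\int\log h\,d\mu_0\ge\int\min\Bigl\{\frac12\log\frac{f_0}f,\ \log\frac1\veps\Bigr\}\,d\mu_0 .
\]
Approximate $h$ in $L^1(d\mu+d\mu_0)$ by continuous functions with values in
$[\veps,1/\veps]$, and approximate these uniformly by polynomials. After passing to a
subsequence, we have polynomials $q_k$ with $\veps/2\le q_k\le2/\veps$ on the support of
$\mu+\mu_0$ and $q_k\to h$ a.e.\ with respect to $\mu+\mu_0$. Testing with $q_k/\|q_k\|$ and
using dominated convergence, we see that the supremum is at least
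$\int\log h\,d\mu_0-\log\|h\|$. Now let $\veps\downarrow0$ and use monotone convergence.
\end{proof}

\begin{lemma}[Boole \cite{Bo}; see also Loomis \cite{Lo}]\label{Lboole}
Let $R(x)=\sum_{j=1}^mc_j/(x-x_j)$, where the $c_j$ and $x_j$ are real. For $t>0$, the set
$\{x\in\bbR:|R(x)|>t\}$ has Lebesgue measure at most $4t^{-1}\sum_j|c_j|$.
\end{lemma}

\begin{proof}
We may take $x_1<\dots<x_m$. Suppose first that all $c_j>0$. Then $R$ is negative to the
left of $x_1$, decreases from $+\infty$ to $-\infty$ between consecutive poles, and
decreases from $+\infty$ to $0$ to the right of $x_m$. So $\{R>t\}$ is a disjoint union of
intervals $(x_j,y_j)$, where $y_1,\dots,y_m$ are the roots of the monic polynomial
$(1-R(x)/t)\prod_j(x-x_j)$. The coefficient of $x^{m-1}$ shows that
$\sum_j(y_j-x_j)=t^{-1}\sum_jc_j$. By reflection, $\{R<-t\}$ has the same measure.

In general, write $R=R_1-R_2$ by separating the positive and negative $c_j$. If $|R|>t$,
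then $|R_1|>t/2$ or $|R_2|>t/2$, and the first case applies.
\end{proof}

\begin{proposition}\label{Pmain}
If $\|q\|=1$ and $\deg q<n$, then $\int\log|q|\,d\mu_0\le I_n+4/\pi$.
\end{proposition}

\begin{proof}
Let $u(x)=(P_0(x),\dots,P_{n-1}(x))\in\bbR^n$. By orthonormality,
$q(x)=\langle v,u(x)\rangle$ for a unit vector $v\in\bbR^n$. The recurrence \eqref{rec} says
that
\begin{equation}\label{vec}
(x-J_{n;F})\,u(x)=a_nP_n(x)\,\delta_n .
\end{equation}
Thus, if $\varphi_1,\dots,\varphi_n$ are real orthonormal eigenvectors of $J_{n;F}$,
\begin{equation}\label{ratio}
R(x)\equiv\frac{q(x)}{a_nP_n(x)}=\langle v,(x-J_{n;F})^{-1}\delta_n\rangle
=\sum_{j=1}^n\frac{\langle v,\varphi_j\rangle\langle\varphi_j,\delta_n\rangle}{x-x_j}.
\end{equation}
By the Cauchy--Schwarz inequality, the absolute values of the numerators sum to at most $1$.
Since $f_0\le1/\pi$, Lemma~\ref{Lboole} gives
\begin{equation}\label{layer}
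\int\log|R|\,d\mu_0\le\int_1^\infty\mu_0(\{|R|>t\})\,\frac{dt}t
\le\frac4\pi\int_1^\infty\frac{dt}{t^2}=\frac4\pi .
\end{equation}
The left side is $\int\log|q|\,d\mu_0-I_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The choices $q=P_n$ and $q=1$ in Lemma~\ref{Lvar} give $I_n-\log a_n\le Q$ and $0\le Q$. For
the remaining inequality, let $n\to\infty$ in Proposition~\ref{Pmain} with $q$ fixed, and
then take the supremum over $q$.
\end{proof}

\section{Eigenvalues and the proof of Theorem~\ref{T1}}\label{S4}

It remains to let $n\to\infty$ in the trace term of \eqref{finite}.

\begin{lemma}\label{Leig}
Suppose {\rm(0)} holds. Let $X$ be continuous, even, zero on $[-2,2]$, and increasing on
$[2,\infty)$. Then $\Tr X(J_{n;F})$ increases to $\sum_{j,\pm}X(E_j^\pm)\in[0,\infty]$.
\end{lemma}

\begin{proof}
By the min-max principle, the number
\[
\lambda_j=\sup_{\dim V=j}\ \min\{\langle\psi,J\psi\rangle:\psi\in V\text{ a unit vector}\}
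\]
is $E_j^+$ if $J$ has at least $j$ eigenvalues above $2$, and is $2$ otherwise. If $V$ is
restricted to lie in the span of $\delta_1,\dots,\delta_n$, where $n\ge j$, the same formula
gives the $j$th largest eigenvalue of $J_{n;F}$. Since $J$ is bounded and finitely supported
vectors are dense, this eigenvalue increases to $\lambda_j$ as $n\to\infty$. Argue in the
same way for $-J$, and apply monotone convergence to the sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Condition (3) always holds, and \eqref{HS} implies (0) by Weyl's theorem. So in both
directions we may assume (0). Let $n\to\infty$ in \eqref{finite}, using Theorem~\ref{T3},
Lemma~\ref{Leig}, and $a_n\le\|J\|$. The result is
\begin{equation}\label{twosided}
Q+T-\frac4\pi\ \le\ D-\frac12\ \le\ Q+T+\log\|J\| .
\end{equation}
Since $Q,T\ge0$, it follows that $D$ is finite if and only if both $Q$ and $T$ are.

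We have already noted that $Q<\infty$ is condition (1). By \eqref{FQ}, $F(y)$ is comparable
to $(|y|-2)^{3/2}$ for $2\le|y|\le\|J\|$, so $T<\infty$ is condition (2). Finally,
$1-a^{-1}\le\log a\le a-1$ gives
\[
(a-1)^2\le G(a)\le(1+2a^{-1})(a-1)^2,
\]
so $D<\infty$ is equivalent to \eqref{HS}.
\end{proof}

\section{The exact $P_2$ sum rule}\label{S5}

To prove Theorem~\ref{T4}, we must remove the constants from \eqref{twosided}. That
inequality settles the case $D=\infty$, so in this section $D<\infty$. Then $Q$ and $T$ are
finite and $J-J_0$ is compact.

The loss in Theorem~\ref{T3} comes from the oscillation of $P_n$. We therefore replace
$|a_nP_n|$ by its envelope
\[
W_n(x)=|a_nP_n(x)-e^{i\theta}P_{n-1}(x)|,\qquad x=2\cos\theta,\quad0<\theta<\pi,
\]
and put $K_n=\int\log W_n\,d\mu_0$. By \eqref{rec}, $P_n$ and $P_{n-1}$ have no common zero,
so $W_n>0$. For $E$ in the upper half-plane $\bbC_+$, let
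$z=z(E)=\langle\delta_1,(E-J_0)^{-1}\delta_1\rangle$. Then $z+z^{-1}=E$, $\Ima z<0$, and
$z(2\cos\theta+i0)=e^{-i\theta}$.

\begin{proposition}\label{PK}
$K_n\to Q$ as $n\to\infty$.
\end{proposition}

\begin{proof}
{\it Upper bound.} On $(-2,2)$, $W_n^2$ agrees with the polynomial
\[
g_n=a_n^2P_n^2-xa_nP_nP_{n-1}+P_{n-1}^2 .
\]
By \eqref{rec}, $\int g_n\,d\mu=a_n^2-a_n^2+1=1$. Completing the square shows that
$g_n\ge(1-\frac14x^2)P_{n-1}^2$ on all of $\bbR$. With $Y(x)=\max\{\frac14x^2-1,0\}$, we get
\[
\int_{-2}^2g_nf\,dx\le1-\int_{|x|>2}g_n\,d\mu\le1+\int YP_{n-1}^2\,d\mu
=1+\langle\delta_n,Y(J)\delta_n\rangle .
\]
The last term tends to $0$ because $Y(J)$ is compact. So \eqref{jensen}, with $g_n$ in place
of $q^2$, yields $\limsup K_n\le Q$.

{\it Lower bound.} We use the classical Bernstein--Szeg\H{o} approximation. Let $q$ and $v$
be as in Proposition~\ref{Pmain}. Let $J_n$ be obtained from $J$ by setting $a_k=1$ for
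$k\ge n$ and $b_k=0$ for $k>n$. By the Schur complement formula, the upper left $n\times n$
corner of $(E-J_n)^{-1}$ is
\[
\Gamma=(E-J_{n;F}-z\Pi)^{-1},
\]
where $\Pi$ is the projection onto $\delta_n$. This matrix extends continuously to
$E=x\in(-2,2)$, since by \eqref{det} the determinant of $\Gamma^{-1}$ has modulus
$a_1\cdots a_{n-1}W_n(x)>0$ there. At such a point, \eqref{vec} gives
$\Gamma\delta_n=u/(a_nP_n-zP_{n-1})$, and the resolvent identity gives
$(\Gamma-\Gamma^*)/2i=-\sin\theta\;\Gamma\Pi\Gamma^*$. Hence
\[
-\frac1\pi\Ima\langle v,\Gamma v\rangle=\frac{\sin\theta}\pi\,|\langle v,\Gamma\delta_n\rangle|^2
=\frac{q^2}{W_n^2}\,f_0 .
\]
The left side is the density of the absolutely continuous part of the spectral measure of
the unit vector $v$ for $J_n$. Thus $\int q^2W_n^{-2}\,d\mu_0\le1$, and $\log t\le t-1$
gives $\int\log|q|\,d\mu_0\le K_n$. By Lemma~\ref{Lvar}, $Q\le\liminf K_n$.
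\end{proof}

\begin{proposition}\label{PKI}
$K_n-I_n\to\frac12$ as $n\to\infty$.
\end{proposition}

\begin{proof}
As in \cite[\S9]{KS} and \cite{S1,Mi}, we exploit the boundedness of the argument of a
Herglotz function. By \eqref{ratio},
\[
r_n(E)\equiv\frac{P_{n-1}(E)}{a_nP_n(E)}=\langle\delta_n,(E-J_{n;F})^{-1}\delta_n\rangle .
\]
So $H_n=z^{-1}-r_n$ maps $\bbC_+$ to itself, and its boundary values on $(-2,2)$ satisfy
$|H_n|=W_n/|a_nP_n|$. Since $a_n\to1$ and $b_n\to0$, we have
$\langle\delta_n,J_{n;F}^k\delta_n\rangle\to\langle\delta_1,J_0^k\delta_1\rangle$ for each
$k$. By the Neumann series, $H_n\to H\equiv z^{-1}-z$ uniformly near $E_0=i(\|J\|+1)$.

Transfer $\log H_n$ to the unit disk by a M\"obius map that sends $E_0$ to $0$. Each Taylor
coefficient at $0$ then converges to the corresponding coefficient of $\log H$. Since
$0<\Ima\log H_n<\pi$, Parseval's identity bounds the sum of the squared moduli of the
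nonconstant coefficients by $2\pi^2$. Hence the boundary values of $\log H_n$ converge to
those of $\log H$ weakly in $L^2$ of the circle. The image of $\mu_0$ on the circle has a
bounded density, so
\[
K_n-I_n=\int\log|H_n|\,d\mu_0\ \to\ \int\log|H|\,d\mu_0=\frac12\int\log(4-x^2)\,d\mu_0 .
\]
By \eqref{pot} with $y=\pm2$, the right side is $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The two propositions show that $I_n+\frac12\to Q$. Let $n\to\infty$ in \eqref{finite} and
use Lemma~\ref{Leig}.
\end{proof}

\section{The Szeg\H{o} condition and Nevai's conjecture}\label{S6}

For Theorem~\ref{T5}, we only need to exchange the semicircle law for the arcsine law,
\[
d\mu_1=f_1\,dx,\qquad f_1(x)=\pi^{-1}(4-x^2)^{-1/2},\quad-2<x<2 .
\]

\begin{proof}[Proof of Theorem~\ref{T5}]
Condition \eqref{szego} says that $Z=\frac12\int\log(f_1/f)\,d\mu_1$ is finite.
Lemma~\ref{Lvar} and its proof hold verbatim with $\mu_1,f_1,Z$ in place of $\mu_0,f_0,Q$.
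Since $f_1\in L^{3/2}(dx)$, H\"older's inequality gives $\mu_1(B)\le c|B|^{1/3}$ for Borel
sets $B$. So \eqref{layer} holds for $\mu_1$ with some absolute constant $C$ in place of
$4/\pi$. As in the proof of Theorem~\ref{T3}, we conclude that
\[
Z\le\liminf_{n\to\infty}\int\log|a_nP_n|\,d\mu_1+C .
\]
Because $d\mu_1=d\theta/\pi$, \eqref{fourier} gives
$\int\log|x-y|\,d\mu_1(x)=\log|\beta|\equiv X(y)$. By \eqref{det} and Lemma~\ref{Leig},
\[
\int\log|a_nP_n|\,d\mu_1=\Tr X(J_{n;F})-\log(a_1\cdots a_{n-1})
\le\sum_{j,\pm}X(E_j^\pm)-\log(a_1\cdots a_{n-1}).
\]
Since $2\cosh s\ge2+s^2$, we have $X(y)\le(|y|-2)^{1/2}$ for $|y|\ge2$. The hypotheses
therefore imply $Z<\infty$.

Now suppose $\sum_n(|a_n-1|+|b_n|)<\infty$. Then (0) holds by Weyl's theorem, and
$a_1\cdots a_n$ has a positive limit. As in \cite{KS}, the remaining hypothesis is supplied
by the inequality of Hundertmark and Simon \cite{HS},
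\[
\sum_{j,\pm}\bigl((E_j^\pm)^2-4\bigr)^{1/2}\le\sum_n|b_n|+4\sum_n|a_n-1| .\qedhere
\]
\end{proof}

\end{document}
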